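\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Namba forcings, semistationary reflection, and colorings of pairs]{Namba forcings, semistationary reflection at $2^{\lambda}$, and colorings of pairs in $\mathcal{P}_{\kappa}\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\SSR}{\mathrm{SSR}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Pkl}{\mathcal{P}_{\kappa}\lambda}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{clam}[thm]{Claim}
\newtheorem{rema}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\begin{abstract}
We determine exactly when all Namba forcings over $\Pkl$ are semiproper. The forcing $\Nm(\aleph_2,\lambda,F)$ is semiproper for every $\aleph_2$-complete fine filter $F$ if and only if semistationary reflection holds at $2^{\lambda^{\aleph_1}}$, and there is a similar equivalence for every regular $\kappa\geq\aleph_2$. No cardinal arithmetic is assumed. This is the counterpart, for semiproperness, of Hayut's theorem on the extension of filters.

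We also show that $\Pkl\not\to[I_{\kappa\lambda}^{+}]^{2}_{\lambda}$ follows from $\square(\lambda)$, and from the existence of a stationary subset of $E^{\lambda}_{<\kappa}$ which does not reflect at cofinalities below $\kappa$. These results, together with a forcing construction, answer three questions of Tsukuura.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Strong compactness can be expressed in terms of infinitary theories or in terms of filters. Hayut found the exact local correspondence between the two. Filters over $\lambda$ turn out to control theories of size $2^{\lambda}$.

\begin{thm}[Hayut~\cite{hayut}]\label{thm:hayut}
For regular cardinals $\kappa\leq\lambda=\lambda^{<\kappa}$, every $\kappa$-complete filter over $\lambda$ extends to a $\kappa$-complete ultrafilter if and only if $\mathcal{L}_{\kappa\kappa}$ is compact for languages of size $2^{\lambda}$.
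\end{thm}

At $\aleph_2$, the role of strong compactness is played by the principle $(\dagger)$ of Foreman, Magidor and Shelah~\cite{fms}, which says that all posets preserving stationary subsets of $\omega_1$ are semiproper. It is equivalent to semistationary reflection $\SSR$ by a theorem of Shelah~\cite{pif}. The analogy with strong compactness was developed by Sakai~\cite{sakai} and by Sakai and Veli\v{c}kovi\'{c}~\cite{sv}.

Tsukuura~\cite{ts1,ts2} brought filters into this picture. To a $\kappa$-complete fine filter $F$ over $\Pkl$ he associated a Namba forcing $\Nm(\kappa,\lambda,F)$, whose semiproperness is a substitute for the extendibility of $F$. Assuming $\lambda^{<\kappa}=\lambda$, he proved in~\cite{ts2} that if all these forcings are semiproper, then $\square(\mu,{<}\aleph_1)$ fails for every regular $\mu\in[\lambda,2^{\lambda}]$. For inaccessible $\kappa$ he also derived stationary reflection. In the other direction, he obtained their semiproperness from $\SSR([2^{\lambda}]^{\omega},{<}\kappa)$ under suitable arithmetic. Thus the statement was located between semistationary reflection at $2^\lambda$ and some of its consequences.

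Our main theorem gives the full analogue of Theorem~\ref{thm:hayut}.

\begin{thm}\label{thm:main}
Let $\kappa\geq\aleph_2$ be regular, let $\lambda\geq\kappa$ be any cardinal, and put $\mu=2^{\lambda^{<\kappa}}$. The following are equivalent:
\begin{enumerate}
\item $\Nm(\kappa,\lambda,F)$ is semiproper for every $\kappa$-complete fine filter $F$ over $\Pkl$.
\item Every semistationary $S\subseteq[\mu]^{\omega}$ has a semistationary subfamily of size less than $\kappa$.
\end{enumerate}
If $\kappa=\aleph_2$, or if $\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$, then they are also equivalent to $\SSR([\mu]^{\omega},{<}\kappa)$.
\end{thm}

So every consequence of semistationary reflection at $\mu$ already follows from the semiproperness of Namba forcings over $\Pkl$. The filters of~\cite{ts2} are built from thin lists, and it was asked in \cite[Question~8.1]{ts2} whether the inaccessibility which this requires can be avoided. Our filters need no thin list, and the answer is positive.

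\begin{coro}\label{coro:refl}
Let $\aleph_2\leq\kappa\leq\lambda\leq\mu\leq 2^{\lambda^{<\kappa}}$, with $\kappa$ and $\mu$ regular. Suppose that $\Nm(\kappa,\lambda,F)$ is semiproper for every $\kappa$-complete fine filter $F$ with a base of size at most $\mu^{<\kappa}$. Then every stationary subset of $E^{\mu}_{\omega}$ reflects at an ordinal of cofinality less than $\kappa$.
\end{coro}

Semistationary reflection at $2^{\lambda}$ cannot be strengthened here to the semiproperness of $\Nm(\kappa,2^{\lambda})$. This answers \cite[Question~8.4]{ts2}.

\begin{thm}\label{thm:model}
Assume $\mathrm{GCH}$, let $\kappa$ be supercompact and let $\lambda\geq\kappa$ be regular. There is a generic extension, preserving $\aleph_1$ and all cardinals $\geq\kappa$, in which:
\begin{enumerate}
\item $\kappa=\aleph_2$, $\lambda^{<\kappa}=\lambda$ and $2^{\lambda}=\lambda^{+}$.
\item $\Nm(\kappa,\lambda,F)$ is semiproper for every $\kappa$-complete fine filter $F$.
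\item $\Nm(\kappa,2^{\lambda},F)$ is semiproper for no $\kappa$-complete fine filter $F$.
\end{enumerate}
\end{thm}

The second subject of the paper is Jech's two-cardinal Ramsey property $\mathrm{Part}(\kappa,\lambda)$~\cite{jech}. Matet~\cite{matet} proved that $\kappa$ is strongly compact if $\mathrm{Part}(\kappa,\lambda)$ holds for all $\lambda$. We ask how much compactness a single instance gives at $\lambda$ itself.

For $\kappa=\lambda$, Todor\v{c}evi\'{c}~\cite{acta} showed that a non-reflecting stationary set yields $\lambda\not\to[\lambda]^{2}_{\lambda}$. Two-cardinal colorings of pairs were constructed by Todor\v{c}evi\'{c}~\cite{walks} when $\kappa$ is the successor of a regular cardinal, and by Shioya~\cite{shioya} under cardinal arithmetic hypotheses. For arbitrary $\kappa$, Tsukuura obtained a coloring of \emph{triples} from hypothesis~(a) below, and asked for a coloring of pairs \cite[Question~8.3]{ts2}. We provide one, and we also obtain it from a square sequence.

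\begin{thm}\label{thm:pairs}
Let $\kappa\leq\lambda$ be regular uncountable cardinals. Each of the following implies $\Pkl\not\to[I_{\kappa\lambda}^{+}]^{2}_{\lambda}$:
\begin{enumerate}
\item[(a)] Some stationary subset of $E^{\lambda}_{<\kappa}$ reflects at no ordinal of cofinality less than $\kappa$.
\item[(b)] $\square(\lambda)$.
\end{enumerate}
\end{thm}

In particular, the single instance $\mathrm{Part}(\kappa,\kappa^{+})$ yields an inner model with a proper class of Woodin cardinals (Corollary~\ref{coro:strength}).

The sections are as follows:
\begin{itemize}
\item \textbf{Section~\ref{sec:pre}:} Basic facts on Namba forcings, walks and colorings.
\item \textbf{Section~\ref{sec:filter}:} The construction of a filter $F_S$ from a family $S$ with no small semistationary subfamily.
\item \textbf{Section~\ref{sec:main}:} The proof of Theorem~\ref{thm:main} and its applications.
\item \textbf{Section~\ref{sec:model}:} The proof of Theorem~\ref{thm:model}.
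\item \textbf{Section~\ref{sec:pairs}:} The proof of Theorem~\ref{thm:pairs}.
\item \textbf{Section~\ref{sec:ques}:} The resulting hierarchy, and two questions.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

Throughout, $\kappa$ is a regular uncountable cardinal and $\theta$ is a sufficiently large regular cardinal. We write $E^{\mu}_{\omega}$ and $E^{\mu}_{<\kappa}$ for the sets of limit ordinals below $\mu$ of cofinality $\omega$ and of cofinality less than $\kappa$. The set of limit points of a set $A$ of ordinals is $\Lim(A)$. A set $E$ \emph{reflects} at $\alpha$ if $\cf(\alpha)>\omega$ and $E\cap\alpha$ is stationary in $\alpha$. All filters are proper, and $F^{+}$ is the family of $F$-positive sets.

\subsection{Namba forcings}

In this subsection $\kappa\geq\aleph_2$. For $W\supseteq\omega_1$, we let $[W]^{\omega}$ consist of the countably infinite $x\subseteq W$ such that $x\cap\omega_1$ is an ordinal. A family $S\subseteq[W]^{\omega}$ is \emph{semistationary} if
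\[
S^{\mathrm{cl}}=\{y\in[W]^{\omega}\mid\exists x\in S\,(x\subseteq y\land x\cap\omega_1=y\cap\omega_1)\}
\]
is stationary. Let us say that $g:[W]^{<\omega}\to\omega_1$ \emph{spoils} $x$ if $g(s)\geq x\cap\omega_1$ for some $s\in[x]^{<\omega}$. The next lemma is folklore.

\begin{lem}\label{lem:spoil}
$S\subseteq[W]^{\omega}$ is non-semistationary if and only if a single function spoils every member of $S$.
\end{lem}
\begin{proof}
If $g$ spoils every member of $S$, then no set closed under $g$ belongs to $S^{\mathrm{cl}}$. Conversely, suppose that no member of $S^{\mathrm{cl}}$ is closed under $h:[W]^{<\omega}\to W$. Write $\mathrm{cl}_h$ for closure under $h$, and put $g(s)=\sup(\mathrm{cl}_h(s)\cap\omega_1)$. If $g$ does not spoil $x$, then $\mathrm{cl}_h(x)\cap\omega_1=x\cap\omega_1$, so $x\notin S$.
\end{proof}

Hence semistationarity does not depend on $W$, and it is downward absolute to inner models with the same $\omega_1$.

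The principle $\SSR([\mu]^{\omega},{<}\kappa)$ says that for each semistationary $S\subseteq[\mu]^{\omega}$ there is $a\in\mathcal{P}_{\kappa}\mu$ with $\omega_1\subseteq a$ such that $S\cap[a]^{\omega}$ is semistationary. We write $\SSR^{*}([\mu]^{\omega},{<}\kappa)$ for the statement that each semistationary $S\subseteq[\mu]^{\omega}$ has a semistationary subfamily of size less than $\kappa$.

\begin{lem}\label{lem:star}
$\SSR^{*}([\mu]^{\omega},{<}\kappa)$ implies $\SSR([\mu]^{\omega},{<}\kappa)$. The converse holds if $\kappa=\aleph_2$ or if $\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$.
\end{lem}
\begin{proof}
Only the converse for $\kappa=\aleph_2$ needs an argument. Suppose that $|a|=\aleph_1$ and $S'=S\cap[a]^{\omega}$ is semistationary. There is a club $C\subseteq[a]^{\omega}$ of size $\aleph_1$. For each $y\in C\cap(S')^{\mathrm{cl}}$, choose one witness $x\in S'$. The chosen sets form a semistationary family.
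\end{proof}

Call a partial order $Z$ \emph{$\kappa$-suitable} if it is $\kappa$-directed, has no maximal element, satisfies $|Z|^{<\kappa}=|Z|$, and each cone $\{z\in Z\mid z\geq z_0\}$ has size $|Z|$. For every $\lambda\geq\kappa$, the order $(\Pkl,\subseteq)$ is $\kappa$-suitable and has size $\lambda^{<\kappa}$. A regular cardinal $\lambda=\lambda^{<\kappa}\geq\kappa$ is also $\kappa$-suitable. A $\kappa$-complete filter over $Z$ is \emph{fine} if it contains all cones.

Let $F$ be such a filter. A condition of $\Nm(Z,F)$ is a tree $p\subseteq Z^{<\omega}$ with a trunk $\tr(p)$ such that
\[
\Suc_p(t)=\{z\mid t{}^{\frown}\langle z\rangle\in p\}\in F^{+}
\]
for every $t\in p$ extending $\tr(p)$. The order is inclusion. We put $\Nm(\kappa,\lambda,F)=\Nm(\Pkl,F)$, and we omit $F$ when it is generated by the cones. In~\cite{ts1,ts2} the nodes are required to be increasing sequences. We only construct subtrees of given conditions, so the proofs are the same under either convention.

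A condition is \emph{$M$-semigeneric} if it forces $M[\dot G]\cap\omega_1^{V}=M\cap\omega_1^V$. A poset is \emph{semiproper} if, for club many countable $M\prec\mathcal{H}_{\theta}$, every condition in $M$ has an $M$-semigeneric extension.

Let $M\prec\mathcal{H}_{\theta}$ be countable with $Z,F\in M$. For $z\in Z$, the set $M[z]$ of values at $z$ of the functions in $M$ with domain $Z$ is an elementary substructure of $\mathcal{H}_{\theta}$ containing $M\cup\{z\}$. Put
\[
G_M=\{z\in Z\mid f(z)<M\cap\omega_1\text{ for all }f\in M\cap{}^{Z}\omega_1\}.
\]
Thus $z\in G_M$ if and only if $M[z]\cap\omega_1=M\cap\omega_1$. The following criterion is due in essence to Shelah \cite[Chapter~XII]{pif}; see also~\cite{ts1,ts2}. We include a proof.

\begin{lem}\label{lem:criterion}
Let $M$ range over the countable elementary substructures of $\mathcal{H}_{\theta}$ containing $Z$ and $F$.
\begin{enumerate}
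\item If $G_M\notin F^{+}$, then $\Nm(Z,F)$ has no $M$-semigeneric condition.
\item If $A\cap G_M\in F^{+}$ for all $M$ and all $A\in F^{+}\cap M$, then $\Nm(Z,F)$ is semiproper.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $q$ be a condition whose trunk has length $n$, and let $\dot z_n\in M$ name the $n$-th entry of the generic branch. Choose $z\in\Suc_q(\tr(q))\setminus G_M$ and $f\in M\cap{}^{Z}\omega_1$ with $f(z)\geq M\cap\omega_1$. An extension of $q$ with trunk $\tr(q){}^{\frown}\langle z\rangle$ forces $f(\dot z_n)\geq M\cap\omega_1$.

(2) We first check that, given $p$ and a name $\dot\xi$ for an ordinal below $\omega_1^{V}$, some extension of $p$ with the same trunk decides $\dot\xi$. Call a node $t$ of $p$ extending $\tr(p)$ \emph{good} if some $q\leq p$ with trunk $t$ decides $\dot\xi$. Suppose that $t$ has an $F$-positive set of good successors. By $\aleph_2$-completeness, a positive set of them give the same value, and the union of their witnesses shows that $t$ is good. So if $\tr(p)$ is not good, we can prune $p$ to a condition with no good node. No extension of this condition decides $\dot\xi$, which is absurd.

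Now let $p\in M$, and let $\langle\dot\xi_n\mid n<\omega\rangle$ list the names in $M$ for ordinals below $\omega_1^{V}$. We build $q\leq p$ level by level. To each node $t$ of $q$ lying $n$ levels above $\tr(p)$ we attach a model $M_t\supseteq M$ with $M_t\cap\omega_1=M\cap\omega_1$, and a condition $p_t\in M_t$ with trunk $t$ deciding $\dot\xi_n$. For $t=\tr(p)$, take $M_t=M$ and $p_t\leq p$. Given $M_t$ and $p_t$, put
\[
\Suc_q(t)=\Suc_{p_t}(t)\cap G_{M_t}\in F^{+}.
\]
For $z\in\Suc_q(t)$ and $t'=t{}^{\frown}\langle z\rangle$, let $M_{t'}=M_t[z]$ and choose $p_{t'}\leq p_t$ in $M_{t'}$ by the previous paragraph.

The part of $q$ comparable with $t$ is contained in $p_t$. So it forces $\dot\xi_n\in M_t\cap\omega_1=M\cap\omega_1$. For fixed $n$ these parts are predense below $q$. Hence $q$ is $M$-semigeneric.
\end{proof}

\subsection{Minimal walk methods}

A \emph{$C$-sequence} on a regular cardinal $\tau$ has $C_{\beta+1}=\{\beta\}$, and $C_{\beta}$ club in $\beta$ for limit $\beta<\tau$. The \emph{walk} from $\beta$ to $\alpha\leq\beta$ is the sequence $\beta=\beta_0>\dots>\beta_n=\alpha$ given by $\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$; see~\cite{walks}. The principle $\square(\tau)$ asserts that there is a $C$-sequence such that $C_{\delta}=C_{\beta}\cap\delta$ for all limit points $\delta<\beta$ of $C_{\beta}$, and which has no \emph{thread}. A thread is a club $C\subseteq\tau$ with $C_{\delta}=C\cap\delta$ for all its limit points $\delta<\tau$.

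We also use a variant of the two-cardinal walks of \cite[Section~7]{ts2}. Let $\mu\geq\kappa$ be regular, and suppose that $E\subseteq E^{\mu}_{<\kappa}$ reflects at no ordinal of cofinality less than $\kappa$. Put $C_{\beta+1}=\{\beta\}$, and for $\beta\in E^{\mu}_{<\kappa}$ fix a club $C_{\beta}\subseteq\beta$ disjoint from $E$. For $y\in\mathcal{P}_{\kappa}\mu$ and $\alpha<\mu$, the \emph{$y$-walk to $\alpha$} starts with $\beta_0=\mu$. As long as $\beta_i>\alpha$, it continues with
\[
\beta_{i+1}=\begin{cases}\min(C_{\beta_i}\setminus\alpha)&\text{if }\cf(\beta_i)<\kappa,\\ \sup(y\cap\beta_i)&\text{if }\cf(\beta_i)\geq\kappa.\end{cases}
\]
This sequence is strictly decreasing, hence finite.

\begin{lem}\label{lem:ywalk}
For every $\delta\in E\cap y$ there are $n<\omega$ and $\xi<\delta$ such that, whenever $\xi<\alpha<\delta$, the $n$-th term of the $y$-walk to $\alpha$ is $\delta$.
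\end{lem}
\begin{proof}
Let $\beta_0>\dots>\beta_n$ be the $y$-walk to $\delta$. It never drops below $\delta$, because $\delta\in y$. So $\beta_n=\delta$. Let $i<n$ and $\cf(\beta_i)<\kappa$. If $\beta_i$ is a successor, then $C_{\beta_i}\cap\delta=\emptyset$. Otherwise $C_{\beta_i}$ is closed and omits $\delta$. So some $\xi<\delta$ bounds all these sets $C_{\beta_i}\cap\delta$. For $\xi<\alpha<\delta$, the $y$-walk to $\alpha$ begins with $\beta_0,\dots,\beta_n$.
\end{proof}

Suppose moreover that $\mu\geq\aleph_2$, that $E\subseteq E^{\mu}_{\omega}$, and that $\overline{E}=\langle E_{\xi}\mid\xi<\omega_1\rangle$ partitions $E$ into stationary sets. Let
\[
S(\overline{E})=\{x\in[\mu]^{\omega}\mid\sup x\notin x\land\sup x\in E_{x\cap\omega_1}\}.
\]

\begin{lem}\label{lem:SE}\mbox{}
\begin{enumerate}
\item (Shelah; see~\cite{sakai}) $S(\overline{E})$ is stationary.
\item For every $u\in\mathcal{P}_{\kappa}\mu$ there is $g_u:\mu\to\omega_1$ such that, for each $x\in S(\overline{E})$ with $x\subseteq u$, we have $g_u(\alpha)\geq x\cap\omega_1$ for all sufficiently large $\alpha\in x$.
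\end{enumerate}
\end{lem}
\begin{proof}
For (2), let $y\in\mathcal{P}_{\kappa}\mu$ be the closure of $u$ in the order topology. Let $g_u(\alpha)$ be the largest $\xi$ such that the $y$-walk to $\alpha$ meets $E_{\xi}$, or $0$ if there is none. Apply Lemma~\ref{lem:ywalk} to $\delta=\sup x$.
\end{proof}

\subsection{Two-cardinal combinatorics}

The family of cofinal subsets of $\Pkl$ is denoted by $I_{\kappa\lambda}^{+}$. By a \emph{pair} from $X\subseteq\Pkl$ we mean a pair $x\subsetneq y$ of its members. $\mathrm{Part}(\kappa,\lambda)$ says that every $2$-coloring of pairs is constant on the pairs from some $X\in I_{\kappa\lambda}^{+}$. The relation $\Pkl\not\to[I_{\kappa\lambda}^{+}]^{2}_{\lambda}$ says that some $\lambda$-coloring takes all values on the pairs from each $X\in I_{\kappa\lambda}^{+}$. It refutes $\mathrm{Part}(\kappa,\lambda)$.

We need two known coloring theorems. The first is used only for $\kappa\in\{\aleph_1,\aleph_2\}$.

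\begin{thm}[Todor\v{c}evi\'{c} {\cite[Chapter~10]{walks}}]\label{thm:tod}
If $\kappa$ is the successor of a regular cardinal and $\lambda\geq\kappa$ is regular, then $\Pkl\not\to[I_{\kappa\lambda}^{+}]^{2}_{\lambda}$.
\end{thm}

\begin{thm}[Shelah {\cite[Theorem~1.1]{sh572}}]\label{thm:pr1}
There is $e:[\omega_2]^{2}\to\omega$ with the following property. For every $m<\omega$ and every family of $\aleph_2$ pairwise disjoint nonempty finite subsets of $\omega_2$, there are distinct members $a,b$ of the family such that $e(\{i,j\})=m$ for all $i\in a$ and $j\in b$.
\end{thm}

\section{A filter associated with a non-reflecting family}\label{sec:filter}

Fix $\kappa\geq\aleph_2$ and a $\kappa$-suitable $Z$. Put $\nu=|Z|$ and $\mu=2^{\nu}$. Following Hayut~\cite{hayut} and Tsukuura~\cite{ts2}, we use an independent family to let points of $Z$ describe objects of size $\mu$. In~\cite{ts2} a point describes a candidate for a branch through a thin list. Here it describes a candidate for a function as in Lemma~\ref{lem:spoil}.

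The first lemma is a cofinal form of the Engelking--Kar\l owicz theorem~\cite{ek}.

\begin{lem}\label{lem:ek}
There are functions $g_z:[\mu]^{<\omega}\to\omega_1$, for $z\in Z$, with the following property. For every partial function $h$ from $[\mu]^{<\omega}$ to $\omega_1$ of size less than $\kappa$, the set $\{z\mid h\subseteq g_z\}$ is cofinal in $Z$.
\end{lem}
\begin{proof}
Using a bijection, replace the domain $[\mu]^{<\omega}$ by $\mathcal{P}(\nu)$. Let $r\in\mathcal{P}_{\kappa}\nu$, and let $\varphi$ be a partial function from $\mathcal{P}(r)$ to $\omega_1$ of size less than $\kappa$. Put $g^{r,\varphi}(A)=\varphi(A\cap r)$ when this is defined, and $g^{r,\varphi}(A)=0$ otherwise. Every $h$ as in the statement is contained in some $g^{r,\varphi}$, since we may choose $r$ so that the members of $\mathrm{dom}(h)$ have distinct traces on $r$.

There are $\nu^{<\kappa}=\nu$ triples $(r,\varphi,z_0)$ with $z_0\in Z$, and every cone has size $\nu$. By a recursion of length $\nu$, assign to each triple a new point $z\geq z_0$, and put $g_z=g^{r,\varphi}$. The remaining $g_z$ are arbitrary.
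\end{proof}

For $x\in[\mu]^{\omega}$, define
\[
B_x=\{z\in Z\mid g_z\text{ spoils }x\}.
\]
For the rest of this section, let $S\subseteq[\mu]^{\omega}$ have no semistationary subfamily of size less than $\kappa$.

\begin{lem}\label{lem:complete}
The cones of $Z$ and the sets $B_x$, for $x\in S$, generate a $\kappa$-complete fine filter $F_S$.
\end{lem}
\begin{proof}
Since $Z$ is $\kappa$-directed, it suffices to show that $\bigcap_{x\in T}B_x$ is cofinal for every $T\subseteq S$ of size less than $\kappa$. By Lemma~\ref{lem:spoil}, some $g$ spoils all members of $T$. Its restriction $h$ to $[\bigcup T]^{<\omega}$ has size less than $\kappa$. Every $z$ with $h\subseteq g_z$ lies in $\bigcap_{x\in T}B_x$, and these $z$ are cofinal by Lemma~\ref{lem:ek}.
\end{proof}

\begin{lem}\label{lem:kill}
If $S$ is semistationary, then $\Nm(Z,F_S)$ is not semiproper.
\end{lem}
\begin{proof}
There are stationarily many countable $M\prec\mathcal{H}_{\theta}$ which contain $Z$, $F_S$ and $\langle g_z\mid z\in Z\rangle$ and satisfy $M\cap\mu\in S^{\mathrm{cl}}$. Given such an $M$, take $x\in S$ with $x\subseteq M$ and $x\cap\omega_1=M\cap\omega_1$. For each $s\in[x]^{<\omega}$, the function $z\mapsto g_z(s)$ belongs to $M$. At every point of $B_x$, one of these functions takes a value $\geq M\cap\omega_1$. Hence $G_M\cap B_x=\emptyset$. Since $B_x\in F_S$, Lemma~\ref{lem:criterion}(1) shows that there is no $M$-semigeneric condition.
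\end{proof}

\section{Theorem~\ref{thm:main} and its applications}\label{sec:main}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:star} and the case $Z=\Pkl$ of the next theorem. The implication from (2) to (1) was obtained in \cite[Section~2.1]{ts2} under the hypotheses of Lemma~\ref{lem:star}.

\begin{thm}\label{thm:general}
For $\kappa\geq\aleph_2$ and a $\kappa$-suitable $Z$, the following are equivalent:
\begin{enumerate}
\item $\Nm(Z,F)$ is semiproper for every $\kappa$-complete fine filter $F$ over $Z$.
\item $\SSR^{*}([2^{|Z|}]^{\omega},{<}\kappa)$.
\end{enumerate}
\end{thm}
\begin{proof}
If $S$ is a counterexample to (2), then $F_S$ is a counterexample to (1), by Lemmas~\ref{lem:complete} and~\ref{lem:kill}.

Assume (2), and fix $F$. The set $W=\omega_1\cup{}^{Z}\omega_1$ has size $2^{|Z|}$, so (2) applies to subsets of $[W]^{\omega}$. For $x\in[W]^{\omega}$ and $A\in F^{+}$, put
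\begin{align*}
G_x&=\{z\in Z\mid f(z)<x\cap\omega_1\text{ for all }f\in x\cap{}^{Z}\omega_1\},\\
S_A&=\{x\in[W]^{\omega}\mid A\cap G_x\notin F^{+}\}.
\end{align*}
Let $T\subseteq S_A$ have size less than $\kappa$. By $\kappa$-completeness there is $z\in A\setminus\bigcup_{x\in T}G_x$. Any $g$ with $g(\{f\})=f(z)$ for all $f\in{}^{Z}\omega_1$ spoils every member of $T$. So $T$ is non-semistationary, and by (2) the same is true of $S_A$.

Now let $M\prec\mathcal{H}_{\theta}$ be countable with $Z,F,A\in M$. By elementarity, some $g\in M$ spoils all members of $S_A$. But $g$ does not spoil $M\cap W$, since $M$ is closed under $g$. Thus $M\cap W\notin S_A$, that is, $A\cap G_M\in F^{+}$. Lemma~\ref{lem:criterion}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:refl}]
Suppose that a stationary $E\subseteq E^{\mu}_{\omega}$ reflects at no ordinal of cofinality less than $\kappa$. Let $\overline{E}$ partition it into $\aleph_1$ stationary sets. By Lemmas~\ref{lem:SE} and~\ref{lem:spoil}, $S=S(\overline{E})$ is stationary and has no semistationary subfamily of size less than $\kappa$. The filter $F_S$ over $\Pkl$ has a base of size at most $\mu^{<\kappa}$, and $\Nm(\kappa,\lambda,F_S)$ is not semiproper by Lemma~\ref{lem:kill}.
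\end{proof}

\begin{rema}
From $\square(\mu,{<}\aleph_1)$, Tsukuura \cite[Section~4]{ts2} obtains a stationary $S\subseteq[\mu]^{\omega}$ and a function $\rho:[\mu]^{2}\to\omega_1$ such that $\{\alpha\}\mapsto\rho(\alpha,\beta)$ spoils every $x\in S$ with $\sup x<\beta$. So no subfamily of $S$ of size less than $\mu$ is semistationary. Theorem~\ref{thm:main} therefore gives the main theorem of~\cite{ts2} without the hypothesis $\lambda^{<\kappa}=\lambda$, and for all regular $\mu\in[\kappa,2^{\lambda^{<\kappa}}]$.
\end{rema}

Taking $Z=\omega_2$ in Theorem~\ref{thm:general}, we identify the hypothesis whose consistency strength was estimated in~\cite{ts2}.

\begin{coro}\label{coro:omega2}
Assume $2^{\aleph_1}=\aleph_2$. Then $\Nm(\omega_2,F)$ is semiproper for every uniform $\aleph_2$-complete filter $F$ over $\omega_2$ if and only if $\SSR([2^{\aleph_2}]^{\omega},{<}\aleph_2)$ holds.
\end{coro}

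Together with Shelah's proof of $(\dagger)$ from $\SSR$, the main theorem shows that Namba forcings test the semiproperness of arbitrary small posets.

\begin{coro}
If $\Nm(\aleph_2,\lambda,F)$ is semiproper for every $\aleph_2$-complete fine $F$, then so is every poset of size at most $\lambda^{\aleph_1}$ which preserves stationary subsets of $\omega_1$.
\end{coro}
\begin{proof}
Suppose that $P$ has size at most $\lambda^{\aleph_1}$ and is not semiproper. Let $W$ consist of $\omega_1$ and the nice $P$-names for ordinals below $\omega_1$. Then $|W|\leq2^{\lambda^{\aleph_1}}$. By pressing down, there are $p\in P$ and a stationary $S\subseteq[W]^{\omega}$ such that $p$ forces every $x\in S$ to contain a name with value $\geq x\cap\omega_1$. By Theorem~\ref{thm:main}, $S$ has a semistationary subfamily $T$ of size $\aleph_1$. Let $\langle a_{\xi}\mid\xi<\omega_1\rangle$ be a filtration of $\omega_1\cup\bigcup T$. The set $\{\xi\mid a_{\xi}\in T^{\mathrm{cl}}\}$ is stationary. However, $p$ forces that for no $\xi$ in this set is $a_{\xi}$ closed under the evaluation of names. So $P$ does not preserve stationary subsets of $\omega_1$.
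\end{proof}

\section{Theorem~\ref{thm:model}}\label{sec:model}

We add a non-reflecting family at $\lambda^{++}$, and then a sequence of length $\lambda^{+}$ of functions which eventually spoil each of its members.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Put $\mu=\lambda^{+}$. Let $V_0=V[G]$, where $G$ is generic for $\mathrm{Coll}(\omega_1,{<}\kappa)$. In $V_0$ we have $\mathrm{GCH}$ and $\kappa=\aleph_2$.

It is standard that over $V_0$ every $\aleph_2$-directed closed poset $P$ forces $\SSR([\mu]^{\omega},{<}\aleph_2)$; see~\cite{fms,cummings}. We recall the reason. Let $H$ be $P$-generic, and let $j:V\to N$ witness a sufficiently high degree of supercompactness. The poset $j(\mathrm{Coll}(\omega_1,{<}\kappa))$ absorbs $G\ast H$ with a $\sigma$-closed quotient. After this collapse, $j``H$ is a directed set of size at most $\aleph_1$, so it has a lower bound in $j(P)$. Thus $j$ lifts to an embedding of $V_0[H]$ into a $\sigma$-closed extension of $N[G][H]$. If $S\subseteq[\mu]^{\omega}$ is semistationary in $V_0[H]$, then it remains so in this extension. Hence $j(S)\cap[j``\mu]^{\omega}$ is semistationary there, and elementarity gives the reflection.

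Over $V_0$, add by initial segments a stationary set $E\subseteq E^{\mu^{+}}_{\omega}$ which reflects at no ordinal below $\mu^{+}$; see~\cite{cummings}. Call the extension $V_1$. This forcing adds no $\mu$-sequences of ordinals and preserves cardinals and $\mathrm{GCH}$.

\begin{clam}\label{clam:indestructible}
Over $V_1$, every $\mu$-directed closed poset of size at most $\mu$ forces $\SSR([\mu]^{\omega},{<}\aleph_2)$.
\end{clam}
\begin{proof}[Proof of Claim]
Up to isomorphism, such a poset lies in $V_0$ and is $\mu$-directed closed there. Its nice names for subsets of $\mu$ also lie in $V_0$. So if $H$ is generic over $V_1$, then $V_0[H]$ and $V_1[H]$ have the same subsets of $\mu$. Since $\mu^{\aleph_0}=\mu$, they agree about $\SSR([\mu]^{\omega},{<}\aleph_2)$.
\end{proof}

Work in $V_1$. Let $\overline{E}$ partition $E$ into $\aleph_1$ stationary sets, and put $S=S(\overline{E})\subseteq[\mu^{+}]^{\omega}$. Lemma~\ref{lem:SE}, with $(\mu,\mu^{+})$ in place of $(\kappa,\mu)$, provides a function $g_u$ for each $u\in\mathcal{P}_{\mu}\mu^{+}$.

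Define a poset $Q$ as follows. A condition is a triple $p=(u_p,\beta_p,f_p)$, where $u_p\in\mathcal{P}_{\mu}\mu^{+}$, $\beta_p<\mu$ and $f_p:u_p\times\beta_p\to\omega_1$. We let $q\leq p$ if $u_q\supseteq u_p$, $\beta_q\geq\beta_p$, $f_q\supseteq f_p$, and
\begin{itemize}
\item[$(\ast)$] for every $x\in S$ with $x\subseteq u_p$ and every $\xi\in[\beta_p,\beta_q)$, there is $\alpha\in x$ with $f_q(\alpha,\xi)\geq x\cap\omega_1$.
\end{itemize}
The coordinatewise union of a directed set of fewer than $\mu$ conditions is a lower bound, so $Q$ is $\mu$-directed closed. If $\beta_p=\beta_q$ and $f_p\cup f_q$ is a function, then $p$ and $q$ are compatible. Since $\mu^{<\mu}=\mu$, the $\Delta$-system lemma shows that $Q$ has the $\mu^{+}$-c.c. We can always enlarge $u_p$ while keeping $\beta_p$ fixed. We can also increase $\beta_p$, by giving each new pair $(\alpha,\xi)$ the value $g_{u_p}(\alpha)$.

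\begin{clam}\label{clam:regular}
For $\gamma\in\mu^{+}\setminus E$, the set $Q_{\gamma}=\{p\in Q\mid u_p\subseteq\gamma\}$ is a complete suborder of $Q$.
\end{clam}
\begin{proof}[Proof of Claim]
Let $p{\restriction}\gamma$ be the restriction of $p$ to $u_p\cap\gamma$. This map is order preserving and is the identity on $Q_{\gamma}$. So it suffices to show that every $q\leq p{\restriction}\gamma$ in $Q_{\gamma}$ is compatible with $p$. Put $u_r=u_p\cup u_q$ and $\beta_r=\beta_q$. Extend $f_p\cup f_q$ to $f_r$ by
\[
f_r(\alpha,\xi)=g_{u_p}(\alpha)\qquad\text{for }\alpha\in u_p\setminus\gamma\text{ and }\xi\in[\beta_p,\beta_q).
\]
Then $r\leq q$, because $\beta_r=\beta_q$. To check $r\leq p$, let $x\in S$ with $x\subseteq u_p$. Since $\gamma\notin E$, we have $\sup x\neq\gamma$. If $\sup x<\gamma$, then $(\ast)$ holds for $x$ because $q\leq p{\restriction}\gamma$. If $\sup x>\gamma$, it holds by the choice of $g_{u_p}$.
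\end{proof}

Let $K$ be $Q$-generic over $V_1$. We show that $V_1[K]$ is the required model. Since $Q$ adds no $\lambda$-sequences of ordinals, (1) holds.

For (2), let $S'\subseteq[\mu]^{\omega}$ be semistationary in $V_1[K]$. By the chain condition, $S'$ belongs to $V_1[K\cap Q_{\gamma}]$ for some $\gamma\in\mu^{+}\setminus E$, and it is semistationary there. The poset $Q_{\gamma}$ is $\mu$-directed closed of size at most $\mu$. By the two claims and Lemma~\ref{lem:star}, in this intermediate model $S'$ has a semistationary subfamily $T$ of size $\aleph_1$. No $\omega_1$-sequences of ordinals are added afterwards, so $T$ is semistationary in $V_1[K]$ by Lemma~\ref{lem:spoil}. As $\mu=2^{\lambda^{<\kappa}}$, Theorem~\ref{thm:main} gives (2).

For (3), let $F$ be a $\kappa$-complete fine filter over $\mathcal{P}_{\kappa}\mu$, and let $f=\bigcup_{p\in K}f_p:\mu^{+}\times\mu\to\omega_1$. Since $Q$ is $\sigma$-closed, $S$ is still stationary. Let $M\prec\mathcal{H}_{\theta}$ be countable, with $\mathcal{P}_{\kappa}\mu,F,f\in M$ and $x=M\cap\mu^{+}\in S$. Choose $p\in K$ with $x\subseteq u_p$. By $(\ast)$, for each $z\in\mathcal{P}_{\kappa}\mu$ with $\beta_p\in z$ there is $\alpha\in x$ such that $f(\alpha,\sup z)\geq M\cap\omega_1$. The functions $z\mapsto f(\alpha,\sup z)$, for $\alpha\in x$, belong to $M$. Thus $G_M\notin F^{+}$, and Lemma~\ref{lem:criterion}(1) applies.
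\end{proof}

\section{Two-cardinal walks and colorings of pairs}\label{sec:pairs}

A strong coloring of pairs of ordinals does not directly give one on $\Pkl$. It supplies members $x,y$ of a cofinal set whose suprema have the desired color, but there is no reason why $x\subseteq y$ should hold. We therefore look for a single $x$ which has the desired color with \emph{cofinally many} $y$. For this, the color must depend on $y$ only through data taking fewer than $\kappa$ values.

Let $\tau\geq\kappa$ be regular. A \emph{word system} on $\tau$ consists of stationary sets $E_{\zeta}\subseteq E^{\tau}_{<\kappa}$, for $\zeta<\tau$, and finite sequences $w(\alpha,\beta)\in\tau^{<\omega}$, for $\alpha<\beta<\tau$, such that for all $\zeta<\tau$ and $\delta\in E_{\zeta}$:
\begin{itemize}
\item[(W1)] $w(\alpha,\delta)$ begins with $\zeta$ for every $\alpha<\delta$.
\item[(W2)] For every $\beta>\delta$ there are $\sigma\in\tau^{<\omega}$ and $\xi<\delta$ such that $w(\alpha,\beta)=\sigma{}^{\frown}w(\alpha,\delta)$ whenever $\xi<\alpha<\delta$.
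\end{itemize}
In the next lemma, the labelling of a square sequence follows an idea of Rinot~\cite{rinot}.

\begin{lem}\label{lem:words}
There is a word system on $\tau$ if $\square(\tau)$ holds, or if some stationary $E\subseteq E^{\tau}_{<\kappa}$ reflects at no ordinal below $\tau$.
\end{lem}
\begin{proof}
In each case we choose a $C$-sequence, the sets $E_{\zeta}$, and a labelling $\ell:\tau\to\tau$ which takes the value $\zeta$ on $E_{\zeta}$.

Given $E$, take $C_{\beta}$ disjoint from $E$ for all limit $\beta$. Partition $E$ into stationary sets $E_{\zeta}$, and let $\ell$ be $0$ outside $E$.

Given a $\square(\tau)$-sequence, put
\[
D_{\gamma,\iota}=\{\delta\in E^{\tau}_{\omega}\mid\delta>\gamma\land\min(C_{\delta}\setminus\gamma)=\iota\}.
\]
We claim that, for some $\gamma$, the set $D_{\gamma,\iota}$ is stationary for unboundedly many $\iota$. Otherwise Fodor's lemma gives, for each $\gamma$, an ordinal $b(\gamma)<\tau$ and a club $D_{\gamma}\subseteq\tau\setminus(\gamma+1)$ such that $\min(C_{\delta}\setminus\gamma)<b(\gamma)$ for all $\delta\in D_{\gamma}\cap E^{\tau}_{\omega}$. Let $D$ consist of those $\delta\in E^{\tau}_{\omega}$ which are closed under $b$ and lie in $\bigcap_{\gamma<\delta}D_{\gamma}$. If $\delta<\delta'$ are in $D$, then $\delta$ is a limit point of $C_{\delta'}$. So $\bigcup_{\delta\in D}C_{\delta}$ is a thread, a contradiction. Fix $\gamma$ as claimed, and enumerate the corresponding $\iota$ increasingly as $\langle\iota_{\zeta}\mid\zeta<\tau\rangle$. Put $E_{\zeta}=D_{\gamma,\iota_{\zeta}}$. Let $\ell(\beta)=\zeta$ if $\beta>\gamma$ and $\min(C_{\beta}\setminus\gamma)=\iota_{\zeta}$, and let $\ell(\beta)=0$ in the remaining cases.

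In both cases, put $w(\alpha,\beta)=\langle\ell(\beta_i)\mid i<n\rangle$, where $\beta_0>\dots>\beta_n$ is the walk from $\beta$ to $\alpha$. Then (W1) is clear. For (W2), let $\beta_0>\dots>\beta_n$ be the walk from $\beta$ to $\delta$, and let $k\leq n$ be least such that $C_{\beta_k}\cap\delta$ is cofinal in $\delta$. Then
\[
C_{\beta_k}\cap\delta=C_{\delta}\quad\text{and}\quad\ell(\beta_k)=\ell(\delta).
\]
In the first case this holds because $\beta_k=\delta$, and in the second by coherence. Let $\xi<\delta$ bound $C_{\beta_i}\cap\delta$ for all $i<k$. For $\xi<\alpha<\delta$, the walk from $\beta$ to $\alpha$ begins with $\beta_0,\dots,\beta_k$ and then continues as the walk from $\delta$ to $\alpha$ does. So $\sigma=\langle\ell(\beta_i)\mid i<k\rangle$ works.
\end{proof}

The next lemma is the main step. The device of joining an upper and a lower block of labels, and letting a coloring on a smaller cardinal select a step of the walk, comes from Shelah~\cite{sh572}. What we add is control of the upper block on a positive set of an arbitrary $\kappa$-complete filter.

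\begin{lem}\label{lem:ulam}
Suppose that $\aleph_3\leq\kappa\leq\tau$ and that there is a word system on $\tau$. Then there is $d:[\tau]^{2}\to\tau$ with the following property. For every unbounded $A\subseteq\tau$, every $\kappa$-complete fine filter $F$ over $\tau$ and every $\zeta<\tau$, there is $\alpha\in A$ such that
\[
\{\beta>\alpha\mid d(\alpha,\beta)=\zeta\}\in F^{+}.
\]
\end{lem}
\begin{proof}
Here fine means that $F$ contains all final segments of $\tau$. Let $e$ be as in Theorem~\ref{thm:pr1}, and let $\pi:\omega\to\omega$ take each value infinitely often. For $\sigma\in\tau^{<\omega}$, put
\[
L(\sigma)=\mathrm{ran}(\sigma)\cap\omega_2\quad\text{and}\quad m(\sigma)=\max(\{0\}\cup e``[L(\sigma)]^{2}).
\]
Let $d(\alpha,\beta)$ be the entry of $w(\alpha,\beta)$ at position $\pi(m(w(\alpha,\beta)))$, or $0$ if there is no such entry. Fix $A$, $F$ and $\zeta$.

\emph{Upper blocks.} Let $\delta\in\bigcup_{i<\omega_2}E_i$. For each $\beta>\delta$, choose $\sigma_{\delta,\beta}$ and $\xi_{\delta,\beta}$ as in (W2), taking $\xi_{\delta,\beta}$ from a fixed cofinal subset of $\delta$ of size less than $\kappa$. Since $\aleph_2<\kappa$, the triple $(|\sigma_{\delta,\beta}|,L(\sigma_{\delta,\beta}),\xi_{\delta,\beta})$ takes fewer than $\kappa$ values. So it has a constant value $(k_{\delta},L_{\delta},\xi_{\delta})$ for $\beta$ in some $B_{\delta}\in F^{+}$. By Fodor's lemma and the regularity of $\tau>\omega_2$, there is $\xi^{*}<\tau$ such that, for each $i<\omega_2$, we have $\xi_{\delta}<\xi^{*}$ for unboundedly many $\delta\in E_i$.

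Choose $\varepsilon\in E_{\zeta}$ above $\xi^{*}$ which is a limit point of $E_j\cap\Lim(A)$ for every $j<\omega_2$. For each $i<\omega_2$, choose $\delta_i\in E_i$ above $\varepsilon$ with $\xi_{\delta_i}<\xi^{*}$. By (W2), there are $\sigma_i$ and $\eta_i\in[\xi^{*},\varepsilon)$ such that
\[
w(\alpha,\delta_i)=\sigma_i{}^{\frown}w(\alpha,\varepsilon)\quad\text{whenever }\eta_i<\alpha<\varepsilon.
\]
There is $I\subseteq\omega_2$ of size $\aleph_2$ such that
\[
\eta_j^{*}=\sup\{\eta_i\mid i\in I\land i\leq j\}<\varepsilon\quad\text{for all }j\in I.
\]
Indeed, if $\cf(\varepsilon)\geq\omega_2$, take $I=\omega_2$. Otherwise $\aleph_2$ many of the $\eta_i$ have a common bound below $\varepsilon$.

\emph{Lower blocks.} For $j\in I$, choose $\varepsilon_j\in E_j\cap\Lim(A)$ with $\eta_j^{*}<\varepsilon_j<\varepsilon$. By (W1) and (W2), $j$ occurs in $w(\alpha,\varepsilon)$ for all sufficiently large $\alpha<\varepsilon_j$. Fix such an $\alpha_j\in A$ above $\eta_j^{*}$.

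\emph{Joining the blocks.} For $i<j$ in $I$ and $\beta\in B_{\delta_i}$, we have
\[
w(\alpha_j,\beta)=\sigma_{\delta_i,\beta}{}^{\frown}w(\alpha_j,\delta_i)=\sigma_{\delta_i,\beta}{}^{\frown}\sigma_i{}^{\frown}w(\alpha_j,\varepsilon).
\]
By (W1), this sequence has $i$ at position $k_{\delta_i}$ and $\zeta$ at position $n_i=k_{\delta_i}+|\sigma_i|$. Put
\[
K_i=L_{\delta_i}\cup L(\sigma_i)\cup L(w(\alpha_i,\varepsilon)).
\]
Then $K_i$ is a finite subset of $\omega_2$ containing $i$, and for $i,j,\beta$ as above,
\begin{equation}\label{eq:letters}
\{i,j\}\subseteq L(w(\alpha_j,\beta))\subseteq K_i\cup K_j.
\end{equation}
Shrink $I$, keeping its size, so that for some $n$, $m_0$ and $r$:
\begin{itemize}
\item $n_i=n$ for all $i\in I$;
\item $e$ is bounded by $m_0$ on $[K_i]^{2}$ for all $i\in I$;
\item the sets $K_i$, for $i\in I$, form a $\Delta$-system with root $r$, and $I\cap r=\emptyset$.
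\end{itemize}
Choose $m>m_0$ with $\pi(m)=n$. By Theorem~\ref{thm:pr1}, there are $i<j$ in $I$ such that $e$ takes the value $m$ on all pairs with one member in $K_i\setminus r$ and the other in $K_j\setminus r$. One of these pairs is $\{i,j\}$. Every other pair from $K_i\cup K_j$ lies inside $K_i$ or inside $K_j$. By \eqref{eq:letters}, $m(w(\alpha_j,\beta))=m$ for all $\beta\in B_{\delta_i}$. Hence $d(\alpha_j,\beta)=\zeta$ for all $\beta$ in the positive set $B_{\delta_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
By Theorem~\ref{thm:tod}, we may assume $\kappa\geq\aleph_3$. For $X\in I_{\kappa\lambda}^{+}$ and a regular $\tau\in[\kappa,\lambda]$, let
\[
F_X^{\tau}=\{B\subseteq\tau\mid\exists z\in\Pkl\ \forall y\in X\,(z\subseteq y\to\sup(y\cap\tau)\in B)\}.
\]
This is a $\kappa$-complete filter containing the final segments of $\tau$. A set $B$ is positive exactly when $\{y\in X\mid\sup(y\cap\tau)\in B\}$ is cofinal. In the definitions below, $c(x,y)=0$ whenever the prescription does not apply.

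\emph{Case 1: there is a word system on $\lambda$.} Take $d$ from Lemma~\ref{lem:ulam} with $\tau=\lambda$, and put $c(x,y)=d(\sup x,\sup y)$. Given $X\in I_{\kappa\lambda}^{+}$ and $\zeta<\lambda$, apply the lemma to $A=\{\sup x\mid x\in X\}$ and $F_X^{\lambda}$. We obtain $x\in X$ such that $d(\sup x,\sup y)=\zeta$ for cofinally many $y\in X$. One of these $y$ properly contains $x$.

\emph{Case 2: otherwise.} By Lemma~\ref{lem:words}, (b) fails. So (a) holds for some $E$, and by the same lemma $E$ reflects at some ordinal below $\lambda$. Let $\gamma$ be the least such ordinal and let $\tau=\cf(\gamma)$. Then $\kappa\leq\tau<\lambda$. Fix an increasing continuous cofinal $\varphi:\tau\to\gamma$. The limit ordinals $\delta<\tau$ with $\varphi(\delta)\in E$ form a stationary subset of $E^{\tau}_{<\kappa}$, which reflects nowhere below $\tau$ by the minimality of $\gamma$. Hence Lemmas~\ref{lem:words} and~\ref{lem:ulam} give a coloring $d:[\tau]^{2}\to\tau$.

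We use $d$ to select a step of the $y$-walks associated with $E$. Partition $E$ into stationary sets $\langle T_{\zeta}\mid\zeta<\lambda\rangle$. Put $c(x,y)=\zeta$ if
\[
n=d(\sup(x\cap\tau),\sup(y\cap\tau))
\]
is finite and the $n$-th term of the $y$-walk to $\sup x$ belongs to $T_{\zeta}$.

Let $X\in I_{\kappa\lambda}^{+}$ and $\zeta<\lambda$. For $\xi<\lambda$ and $\iota<\tau$, choose $x_{\xi,\iota}\in X$ with $\{\xi+1,\iota\}\subseteq x_{\xi,\iota}$. Since $\tau<\lambda$, there is $\delta\in T_{\zeta}$ such that $\sup x_{\xi,\iota}<\delta$ for all $\xi<\delta$ and $\iota<\tau$. For each $y\in X$ with $\delta\in y$, Lemma~\ref{lem:ywalk} gives a pair $(n,\xi)$, where we take $\xi$ from a fixed cofinal subset of $\delta$ of size less than $\kappa$. There are fewer than $\kappa$ such pairs, so one pair $(n,\xi)$ works for all $y$ in some cofinal $X'\subseteq X$.

Apply the property of $d$ to the unbounded set $\{\sup(x_{\xi,\iota}\cap\tau)\mid\iota<\tau\}$, the filter $F_{X'}^{\tau}$ and the color $n$. We obtain $x=x_{\xi,\iota}$ and $y\in X'$ with $x\subsetneq y$ and $d(\sup(x\cap\tau),\sup(y\cap\tau))=n$. Since $\xi<\sup x<\delta$, the $n$-th term of the $y$-walk to $\sup x$ is $\delta$. Therefore $c(x,y)=\zeta$.
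\end{proof}

\begin{coro}\label{coro:strength}
Let $\kappa\leq\lambda$ be regular uncountable cardinals.
\begin{enumerate}
\item If $\mathrm{Part}(\kappa,\lambda)$ holds, then $\square(\lambda)$ fails and every stationary subset of $E^{\lambda}_{<\kappa}$ reflects at an ordinal of cofinality less than $\kappa$.
\item If $\mathrm{Part}(\kappa,\kappa^{+})$ holds, then some inner model has proper classes of strong cardinals and of Woodin cardinals.
\end{enumerate}
\end{coro}
\begin{proof}
Item (1) is immediate from Theorem~\ref{thm:pairs}. For (2), every cofinal subset of $\mathcal{P}_{\kappa}\kappa^{+}$ contains a chain of length $\kappa$ along which $\sup(x\cap\kappa)$ strictly increases. So $\mathrm{Part}(\kappa,\kappa^{+})$ implies $\kappa\to(\kappa)^{2}_{2}$, as is well known. Thus $\kappa$ is inaccessible and $\square(\kappa)$ fails. By (1), $\square(\kappa^{+})$ fails, and hence so does $\square_{\kappa}$. Jensen, Schimmerling, Schindler and Steel~\cite{jsss} obtain the required inner model whenever $\square(\kappa)$ and $\square_{\kappa}$ both fail at a regular $\kappa\geq\aleph_3$ with $\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$.
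\end{proof}

\section{Observations and questions}\label{sec:ques}

For $\lambda=\lambda^{\aleph_1}$, the part of the hierarchy of Namba forcings left unresolved in \cite[Section~8]{ts2} now reads
\begin{align*}
\Nm(\aleph_2,2^{\lambda})\text{ is semiproper}&\ \Longrightarrow\ \SSR([2^{\lambda}]^{\omega},{<}\aleph_2)\\
&\iff\text{all }\Nm(\aleph_2,\lambda,F)\text{ are semiproper}.
\end{align*}
The first implication is from~\cite{ts1}, and it cannot be reversed by Theorem~\ref{thm:model}.

Theorem~\ref{thm:main} needs no cardinal arithmetic, because $\Pkl$ is always $\kappa$-suitable. For filters over $\omega_2$ itself, Lemma~\ref{lem:ek} fails when $2^{\aleph_1}>\aleph_2$, and we do not know what happens.

\begin{ques}
Does Corollary~\ref{coro:omega2} hold without the assumption $2^{\aleph_1}=\aleph_2$?
\end{ques}

The verification of (W2) for a square sequence used full coherence, so our coloring does not cover wider square sequences.

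\begin{ques}
Let $\kappa<\lambda$ be regular uncountable cardinals. Does $\square(\lambda,{<}\kappa)$ imply $\Pkl\not\to[I_{\kappa\lambda}^{+}]^{2}_{\lambda}$?
\end{ques}

\end{document}
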